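\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Noether symmetries of arbitrary order of the minimal surface Lagrangian for G\"odel-type and general spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all generalized symmetries and all local conservation laws, of every differential order, of the minimal surface Lagrangian under constant volume in the four classes of homogeneous G\"odel-type spacetimes. There are exactly five, six or seven of each, according to the class. This follows from a classification valid in any pseudo-Riemannian manifold, for nondegenerate submanifolds of any dimension $n\geq3$ and any codimension. Every generalized symmetry of a prescribed mean curvature equation is equivalent to a conformal Killing vector. For the area functional coupled to a closed $(n+1)$-form, the local conservation laws correspond bijectively to the Killing vectors that preserve the form. Both statements fail for $n=2$.
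\end{abstract}

\section{Introduction}\label{INT}

G\"odel's rotating universe \cite{godel} belongs to a two-parameter family of homogeneous spacetimes, which contains models with and without closed timelike curves \cite{rayc,rebo1}. The family is divided into four classes, and its members have five, six or seven Killing vectors (KVs) \cite{teix,rebo3}. It is therefore a convenient place to ask how much of the symmetry of a variational problem is explained by the geometry of the background.

For the area functional with a volume constraint, one direction is classical. Each KV gives a conserved flux on a hypersurface of constant mean curvature \cite{kks,es}, and there are corresponding currents for relativistic branes; see \cite{pons,bgk}. The converse has been studied for symmetries of low order. After the examples of Aslam and Qadir \cite{aq}, Tsamparlis, Paliathanasis and Qadir \cite{tpq} proved that the Noether \emph{point} symmetries of the hypersurface Lagrangian in a Riemannian space are KVs. Such symmetries were computed for pp-waves in \cite{mhs}. Camci \cite{camci} computed them for the G\"odel-type spacetimes, and found algebras of dimension five, six and seven. Bryant, Griffiths and Grossman \cite[Sec.~1.4.3]{bgg} note that the classical conservation laws of Euclidean minimal hypersurfaces, that is, those defined on the space of first-order jets, come from rigid motions.

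These results do not determine all conservation laws, because Noether's theorem allows the generator to depend on derivatives of any order. For two-dimensional surfaces the difference is large. Kiselev and Manno \cite{km} exhibit infinitely many contact symmetries of the minimal surface equation in $\mathbb{R}^3$. Building on Pinkall and Sterling \cite{ps}, Fox and Wang \cite{fw} determine an infinite sequence of higher-order symmetries and conservation laws for constant mean curvature surfaces in three-dimensional space forms. For submanifolds of dimension at least three, which include the hypersurfaces of a spacetime, particular conservation laws are given in \cite{km,hoppe}. We know of no classification to all orders in these dimensions, even for a flat background.

We give such a classification for every background. Theorem~\ref{th1} reduces all generalized symmetries of a prescribed mean curvature equation to conformal Killing vectors. Theorem~\ref{th2} then determines exactly the symmetries and conservation laws in the variational case. Compared with \cite{tpq,camci}, there is no restriction on the order of the generator or of the gauge vector, the codimension is arbitrary, and symmetries which are not of Noether type are classified too. In particular, the numbers five, six and seven count all local conservation laws in the G\"odel-type spacetimes.

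The strategy of lowering the order of a symmetry by studying its highest derivatives is the one used by Anderson and Torre \cite{at} for the vacuum Einstein equations; see also \cite[Ch.~5]{olver}, \cite[Ch.~4]{bgg} and \cite{igonin}. Our equation for the leading coefficient is a matrix version of the conformal Killing tensor equation that governs higher symmetries of the Laplacian \cite{eastwood}. The additional step here is a commutator argument, which uses the dependence of the induced metric on the tangent plane to show that this coefficient vanishes.

Section~\ref{GT} collects the geometry of the G\"odel-type metrics. In Section~\ref{NS} we set up the variational problem and derive the determining equations. Section~\ref{SOL} solves them in general and then treats classes I--IV. Section~\ref{CON} discusses consequences and limitations.

\section{G\"odel-type Spacetimes}\label{GT}

We consider the metrics
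\begin{equation}\label{godel}
g=h+\epsilon\,dz^2,\qquad h=[dt+H(r)\,d\phi]^2-dr^2-D(r)^2d\phi^2,\qquad \epsilon=\pm1,
\end{equation}
in a region where $D>0$. The G\"odel-type spacetimes have $\epsilon=-1$. We keep both signs because the Lagrangian used in \cite{camci} is the area Lagrangian for $\epsilon=+1$. The conditions for spacetime homogeneity are \cite{rayc,rebo1}
\begin{equation}\label{hom}
D''=m^2D,\qquad H'=-2\omega D,
\end{equation}
with real constants $m^2$ and $\omega$. Table~\ref{tab} lists the standard solutions. The flat case $m^2=\omega=0$ is excluded from the four classes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
Class & Parameters & $H(r)$ & $D(r)$\\ \hline
I & $m^2>0,\ \omega\neq0$ & $\frac{2\omega}{m^2}(1-\cosh mr)$ & $\frac1m\sinh mr$\\
II & $m^2=0,\ \omega\neq0$ & $-\omega r^2$ & $r$\\
III & $m^2=-\mu^2<0,\ \omega\neq0$ & $\frac{2\omega}{\mu^2}(\cos\mu r-1)$ & $\frac1\mu\sin\mu r$\\
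IV & $m^2\neq0,\ \omega=0$ & $0$ & as in I or III
\end{tabular}
\caption{The homogeneous G\"odel-type metrics.}\label{tab}
\end{table}

A vector field $\X$ is a conformal Killing vector (CKV) if $\Lie_\X g=2\psi g$. It is a homothetic vector (HV) if $\psi$ is constant, and a KV if $\psi=0$. All four classes admit the KVs \cite{teix,rebo3}
\begin{align}
&\K_1=\partial_t,\qquad \K_2=\partial_z,\qquad \K_3=\partial_\phi,\nonumber\\
&\K_4=-\frac HD\sin\phi\,\partial_t+\cos\phi\,\partial_r-\frac{D'}D\sin\phi\,\partial_\phi,\qquad \K_5=[\K_3,\K_4].\label{kv5}
\end{align}
In the special class I, where $m^2=4\omega^2$, we take $m=2\omega$ and put $\chi=mt+\phi$. There are two more KVs,
\begin{equation}\label{kv7}
\K_6=\sin\chi\,\partial_r+\frac{\cos\chi}{D}(\partial_\phi-H\partial_t),\qquad \K_7=[\K_6,\K_3].
\end{equation}
In class IV the fields \eqref{kv5} are joined instead by
\begin{equation}\label{kv6}
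\K_8=z\,\partial_t-\epsilon\,t\,\partial_z .
\end{equation}

We need to know that these lists contain all local HVs for both signs of $\epsilon$. For $\epsilon=-1$ this is known \cite{rebo3,melfo}, and the following argument covers both cases. In the orthonormal coframe
\[
\theta^0=dt+H\,d\phi,\qquad\theta^1=dr,\qquad\theta^2=D\,d\phi,\qquad\theta^3=dz,
\]
the Ricci endomorphism is $\operatorname{diag}(2\omega^2,\,m^2-2\omega^2,\,m^2-2\omega^2,\,0)$. The trace $I$ of its square is a nonzero constant. An HV satisfies $\X(I)=-4\psi I$, so it is a KV.

The Killing algebra has dimension at most four plus that of the isotropy algebra, which acts faithfully on the tangent space and commutes with the Ricci endomorphism. If $\omega\neq0$ and $m^2\neq4\omega^2$, the eigenvalue $2\omega^2$ is simple. A KV then preserves $\theta^0$ and $d\theta^0=-2\omega\,\theta^1\wedge\theta^2$, so the isotropy has dimension at most one. If $m^2=4\omega^2$, the eigenspaces have dimensions three and one, and the bound is three. If $\omega=0$, both eigenspaces have dimension two, and the bound is two. Hence the five, seven and six fields listed above are bases.

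\section{Generalized Noether Symmetries of the Minimal Surface Lagrangian}\label{NS}

\subsection{The Lagrangian}

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension greater than $n$, with coordinates $(x^i,f^\alpha)$, $i=1,\dots,n$. An $n$-dimensional submanifold is locally a graph $f^\alpha=f^\alpha(x)$. Its tangent vectors and induced metric are
\[
\e_i=\partial_i+f^\alpha_i\partial_\alpha,\qquad \gamma_{ij}=g(\e_i,\e_j).
\]
We assume that $\gamma=\det(\gamma_{ij})\neq0$; the signature is arbitrary. Given an $n$-form $B$ on $M$, with $\Omega=dB$, we take
\begin{equation}\label{lagr}
L=\sqrt{|\gamma|}+B(\e_1,\dots,\e_n).
\end{equation}
The constant volume problem is the case of a hypersurface, with $\Omega$ a constant multiple of the volume form. For the metric \eqref{godel}, the graph $z=f(t,r,\phi)$ and $B=\lambda zD\,dt\wedge dr\wedge d\phi$, we get
\begin{equation}\label{lagrG}
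L=D\sqrt{|W|}+\lambda Df,\qquad
W=1+\epsilon\Big[f_t^2-f_r^2-\frac{(f_\phi-Hf_t)^2}{D^2}\Big].
\end{equation}
For $\epsilon=+1$ and $W>0$ this is the Lagrangian of \cite{camci}.

Let $\perp$ denote normal projection and let $\mathcal H=\gamma^{ij}(\nabla_{\e_i}\e_j)^\perp$ be the mean curvature vector. The first variation formula gives
\begin{equation}\label{EL}
E_\alpha:=\frac{\delta L}{\delta f^\alpha}=-\sqrt{|\gamma|}\,g(\mathcal H,\partial_\alpha)+\Omega(\partial_\alpha,\e_1,\dots,\e_n).
\end{equation}
Thus $E=0$ is a special case of the prescribed mean curvature equation
\begin{equation}\label{pmc}
\mathcal H=\Phi,
\end{equation}
where $\Phi$ is any normal vector depending smoothly on the point and the tangent plane. In the normal basis $\partial_\alpha^\perp$, Eq.~\eqref{pmc} reads
\begin{equation}\label{Delta}
\Delta^\alpha:=\gamma^{ij}f^\alpha_{ij}+b^\alpha(x^k,f^\beta,f^\beta_k)=0 .
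\end{equation}
In the variational case $E_\alpha=-\sqrt{|\gamma|}\,g(\partial_\alpha^\perp,\partial_\beta^\perp)\Delta^\beta$, and the matrix relating $E$ to $\Delta$ is invertible.

\subsection{Symmetries and conserved vectors}

We use the standard formalism of \cite{olver,bocharov}. A differential function is a smooth function of $x^i$ and finitely many derivatives $f^\alpha_J$, where $J$ is an unordered multi-index. Total derivatives are denoted by $D_i$. Let $\R_k$ be the set of $k$-jets satisfying $D_J\Delta=0$ for $|J|\leq k-2$. In particular, $\R_1$ consists of all nondegenerate tangent planes. \emph{All statements are local near an arbitrary point of $\R_\infty$.} Generators and currents are therefore allowed to be singular elsewhere, for instance at umbilic points.

We write $G\approx0$ if $G$ vanishes on $\R_\infty$. After a linear change of the $x^i$ we have $\gamma^{11}\neq0$, and \eqref{Delta} can be solved for $f^\alpha_{11}$. Call $f^\alpha_J$ \emph{parametric} if the index $1$ occurs at most once in $J$. The $x^i$, the parametric derivatives and the $D_J\Delta^\alpha$ form a coordinate system on the jet space. Hence every function on $\R_k$ has a unique \emph{reduced} form, which involves only $x^i$ and parametric derivatives of order at most $k$. Taylor's formula in these coordinates gives two further facts, valid equally with $E$ in place of $\Delta$.
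\begin{itemize}
\item[(F1)] $G\approx0$ if and only if $G=\mathcal A(\Delta)$ for some linear operator $\mathcal A=\sum_JA^JD_J$ whose coefficients are differential functions.
\item[(F2)] If $\mathcal A(\Delta)$ is a sum of terms each containing two factors of the form $D_J\Delta^\alpha$, then all $A^J\approx0$.
\end{itemize}

The linearization of $G$ is the operator $\ell_G=\sum_J(\partial G/\partial f_J)D_J$. A tuple $Q=(Q^\alpha)$ of differential functions is a \emph{generalized symmetry} if
\begin{equation}\label{sym}
\ell_\Delta(Q)\approx0 .
\end{equation}
Two symmetries are \emph{equivalent} if their difference is $\approx0$. A vector field $\X=\xi^i\partial_i+\eta^\alpha\partial_\alpha$ on $M$ is represented by its characteristic
\[
Q^\alpha_\X=\eta^\alpha-\xi^if^\alpha_i .
\]
Since first derivatives are unconstrained, $Q_\X\approx0$ only if $\X=0$.

In the variational case, $Q$ is a \emph{Noether symmetry} (NS) if $\ell_L(Q)$ is a total divergence, or equivalently if $Q^\alpha E_\alpha$ is one. For $Q=Q_\X$ this is the usual condition $\X^{[1]}L+LD_i\xi^i=D_iA^i$, with a gauge vector $A^i$ of any order. The operator $\ell_E$ equals its formal adjoint, so for every $Q$
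\begin{equation}\label{prod}
\frac{\delta}{\delta f}(Q^\alpha E_\alpha)=\ell_E(Q)+\ell_Q^*(E).
\end{equation}
In particular, every NS is a generalized symmetry.

A \emph{conserved vector} is a tuple of differential functions with $D_iT^i\approx0$. It is trivial if $T^i\approx D_jS^{ij}$ with $S^{ij}=-S^{ji}$. A \emph{conservation law} is a conserved vector modulo trivial ones. We use Noether's theorem in the following form, which holds for systems that can be solved for the $f^\alpha_{11}$ as above \cite{alonso}, \cite[Thms.~4.26 and 5.58]{olver}, \cite[Ch.~5]{bocharov}. Every conservation law has a representative with
\begin{equation}\label{char}
D_iT^i=-Q^\alpha E_\alpha ,
\end{equation}
and such a vector is trivial if and only if $Q\approx0$. Conservation laws thus correspond bijectively to equivalence classes of NSs.

These notions do not depend on the coordinates on $M$. The invariant object behind $Q$ is the vector $Q^\alpha\partial_\alpha$ modulo the tangent plane, so a change of coordinates multiplies $Q$ by an invertible matrix depending only on the first jet. Given a jet, we may therefore use an \emph{adapted chart}, in which $f^\alpha_i=0$ and the vectors $\partial_i,\partial_\alpha$ are orthonormal at that jet. We call the underlying first jet the \emph{centre} of the chart.

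\subsection{The determining equations}

From now on $n\geq3$. The letters $a,c,p,q$ denote complex covectors with $n$ components, and $u,v,w$ denote vectors of the form $w^\alpha\partial_\alpha$. Their components are held constant when we differentiate in the jet variables. Put
\[
\ip pq=\gamma^{ij}p_iq_j,\qquad \tau(p,w)=\gamma^{ij}p_i\,g(\e_j,w),\qquad
Z^k_{q,w}=\sum_{|J|=k}q_Jw^\alpha\frac{\partial}{\partial f^\alpha_J},
\]
where $q_J=q_{j_1}\cdots q_{j_k}$, and abbreviate $Z_{q,w}=Z^1_{q,w}$. The operators $Z^k_{q,w}$ commute with each other. If $G$ has order at most $k$, then
\begin{equation}\label{ZD}
Z^{k+1}_{q,w}D_iG=q_i\,Z^k_{q,w}G .
\end{equation}
From $Z_{a,w}\e_i=a_iw$ we obtain
\begin{equation}\label{Zg}
Z_{a,w}\ip pq=-\ip ap\,\tau(q,w)-\ip aq\,\tau(p,w),
\end{equation}
and, at the centre of an adapted chart,
\begin{equation}\label{Ztau}
\tau=0,\qquad Z_{a,w}\,\tau(p,v)=\ip ap\,g(w,v).
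\end{equation}
We call $p$ \emph{null} if $\ip pp=0$. The null covectors span $\mathbb C^n$.

\begin{lemma}\label{alg}
Fix a first jet with $\gamma^{11}\neq0$, and let $P(p)$ be a polynomial.
\begin{itemize}
\item[(i)] If $P$ vanishes on the null cone, it is divisible by $\ip pp$. If it also has degree at most one in $p_1$, it is zero.
\item[(ii)] If $q\neq0$ and $\ip pqP(p)$ vanishes on the null cone, then so does $P$.
\item[(iii)] For $k\geq2$, the vectors $Z^k_{q,w}$ with $q$ null span the complexified tangent spaces of the fibres of $\R_k\to\R_{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
A nondegenerate quadratic form in at least three variables is irreducible over $\mathbb C$. Together with the Nullstellensatz this gives (i) and (ii). The fibres in (iii) are affine spaces modelled on the symmetric tensors $S^\alpha_{j_1\dots j_k}$ that are trace-free with respect to $\gamma^{ij}$. For null $q$ the tensor $q_Jw^\alpha$ is trace-free. A linear functional annihilating all these tensors is, for each $\alpha$, a polynomial vanishing on the null cone. By (i) it factors through the trace, so it annihilates every trace-free tensor.
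\end{proof}

For $Q$ of order at most $k$, define matrix-valued polynomials $\sigma(p)$ and $C(p)$ by
\[
\sigma(p)v=Z^k_{p,v}Q,\qquad C(p)v=Z_{p,v}\Delta .
\]
They are homogeneous in $p$, of degrees $k$ and $1$. The next two lemmas give the consequences of \eqref{sym} that we need.

\begin{lemma}\label{high}
If $Q$ is a generalized symmetry of order at most $k$, with $k\geq2$, then for null $p$
\begin{equation}\label{detA}
2\gamma^{ij}p_iD_j\sigma-\big(D_i\ip pp\big)\frac{\partial\sigma}{\partial p_i}+[C,\sigma]\approx0 .
\end{equation}
\end{lemma}

\begin{proof}
By (F1), $\ell_\Delta(Q)=\mathcal A(\Delta)$. Linearizing this identity gives
\[
\ell_\Delta\circ\ell_Q-\mathcal A\circ\ell_\Delta\approx-\sum_{|J|\leq2}(D_JQ^\beta)\,\ell_{\partial\Delta/\partial f^\beta_J}.
\]
The right side has order at most two. The operator $\ell_\Delta$ has scalar principal symbol $\ip pp$ and first-order symbol $C(p)$. Comparing terms of order at least $k+2$, we see that on $\R_\infty$ the operator $\mathcal A$ has order at most $k$, with symbol $\sigma$ in degree $k$.

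Let $\sigma_1$ and $\sigma_2$ be the symbols of degree $k-1$ of $\ell_Q$ and $\mathcal A$. Since $k+1>2$, the terms of order $k+1$ also cancel:
\[
\ip pp\sigma_1+C\sigma+2\gamma^{ij}p_iD_j\sigma\approx
\ip pp\sigma_2+\sigma C+\frac{\partial\sigma}{\partial p_i}D_i\ip pp .
\]
For null $p$ this is \eqref{detA}.
\end{proof}

\begin{lemma}\label{low}
If $Q$ is a generalized symmetry of order at most one and $\sigma(p)v=Z_{p,v}Q$, then for all $p,q,v,w$
\begin{equation}\label{detB}
Z_{p,v}Z_{q,w}Q=\tau\big(p,\sigma(q)w\big)v-\tau(p,w)\sigma(q)v
+\tau\big(q,\sigma(p)v\big)w-\tau(q,v)\sigma(p)w .
\end{equation}
\end{lemma}

\begin{proof}
Third derivatives enter $\ell_\Delta(Q)$ only through $\gamma^{ij}f^\beta_{ijk}\approx-(D_k\gamma^{ij})f^\beta_{ij}-D_kb^\beta$. After this substitution, $\ell_\Delta(Q)^\alpha$ is a polynomial of degree at most two in the second derivatives. Its quadratic part is
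\[
\gamma^{ij}\frac{\partial^2Q^\alpha}{\partial f^\beta_k\partial f^\rho_l}f^\beta_{ik}f^\rho_{jl}
-\frac{\partial Q^\alpha}{\partial f^\beta_k}\frac{\partial\gamma^{ij}}{\partial f^\rho_l}f^\rho_{kl}f^\beta_{ij}
+\frac{\partial\gamma^{ij}}{\partial f^\beta_k}\frac{\partial Q^\beta}{\partial f^\rho_l}f^\rho_{kl}f^\alpha_{ij}.
\]
The polynomial vanishes on an open subset of the affine space \eqref{Delta}. Its quadratic part therefore vanishes on all trace-free tensors, real or complex.

Substitute $f_{ij}=p_ip_jv+q_iq_jw$ with $p,q$ null. By \eqref{Zg}, the three terms become $2\ip pq$ times, respectively,
\[
Z_{p,v}Z_{q,w}Q,\qquad \tau(p,w)\sigma(q)v+\tau(q,v)\sigma(p)w,\qquad
-\tau\big(p,\sigma(q)w\big)v-\tau\big(q,\sigma(p)v\big)w .
\]
Lemma~\ref{alg}(ii) removes the factor $\ip pq$, which gives \eqref{detB} for null $p,q$. Both sides are bilinear in $p$ and $q$, so it holds for all $p,q$.
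\end{proof}

\section{The Solution of the Symmetry Equations}\label{SOL}

\subsection{Arbitrary backgrounds}

\begin{theorem}\label{th1}
Let $(M,g)$ be a pseudo-Riemannian manifold, let $3\leq n<\dim M$, and let $\Phi$ be arbitrary. Every generalized symmetry of Eq.~\eqref{pmc} for nondegenerate $n$-dimensional submanifolds is equivalent to $Q_\X$ for a unique CKV $\X$ of $g$.
\end{theorem}

\begin{proof}
Suppose first that $Q$ is a symmetry of order at most $k$, with $k\geq2$. Choose any jet in its domain, pass to an adapted chart, and take $Q$ in reduced form. Then $\sigma$ has degree at most one in $p_1$, and its coefficients are reduced.

\emph{Step 1: $\sigma$ depends only on the first jet.} Suppose that the coefficients of $\sigma$ have order at most $l$, with $l\geq2$. Since $C$ and $D_i\ip pp$ have order at most two, derivatives of order $l+1$ occur only in the first term of \eqref{detA}. Apply $Z^{l+1}_{q,w}$ with $q$ null. This is allowed because the vector is tangent to $\R_{l+1}$ and does not move the null cone. By \eqref{ZD},
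\[
2\ip pq\,Z^l_{q,w}\sigma(p)=0\qquad\text{for all null }p .
\]
Parts (ii) and (i) of Lemma~\ref{alg} give $Z^l_{q,w}\sigma=0$. By part (iii), $\sigma$ is locally constant on the fibres of $\R_l\to\R_{l-1}$, so it has order at most $l-1$. Repeating the argument, we reach order one.

\emph{Step 2: $\sigma$ vanishes at the centre.} Fix $w$ with $g(w,w)\neq0$ at the centre, and apply $Z^2_{q,w}$ to \eqref{detA}, with $q$ null. Equations \eqref{ZD} and \eqref{Zg} give
\[
Z^2_{q,w}D_i\ip pp=-2\ip pq\,\tau(p,w)\,q_i,\qquad Z^2_{q,w}C(p)=-2\ip pq\,N_q,
\]
where $N_q$ is the matrix defined by $N_qv=\tau(q,v)w$. After removal of the factor $2\ip pq$, we find that
\begin{equation}\label{V}
V_q\sigma:=Z_{q,w}\sigma+\tau(p,w)\,q_i\frac{\partial\sigma}{\partial p_i}-[N_q,\sigma]
\end{equation}
vanishes for null $p$. This expression is linear in $q$, so the conclusion holds for every constant $q$ and at every first jet near the centre. Hence $V_q\sigma$ is a multiple of $\ip pp$. The quotient is smooth in the jet variables because $\gamma^{11}\neq0$.

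By \eqref{Zg},
\[
\Big(Z_{q,w}+\tau(p,w)\,q_i\frac{\partial}{\partial p_i}\Big)\ip pp=0,
\]
so $V_q$ maps multiples of $\ip pp$ to multiples of $\ip pp$. Therefore $V_aV_c\sigma$ vanishes on the null cone for all $a,c$. At the centre, \eqref{Ztau} gives
\[
V_aV_c\sigma=Z_{a,w}Z_{c,w}\sigma+g(w,w)\ip ap\,c_i\frac{\partial\sigma}{\partial p_i}-\ip ac\,[\Pi,\sigma],
\]
where $\Pi v=g(w,v)w$. The first and last terms are symmetric in $a$ and $c$. Antisymmetrizing, we obtain
\begin{equation}\label{rot}
\big(\ip ap\,c_i-\ip cp\,a_i\big)\frac{\partial\sigma}{\partial p_i}=0\qquad\text{for all null }p .
\end{equation}
Given a nonzero null $p$, choose $c=p$ and $a$ with $\ip ap=1$. By Euler's identity, \eqref{rot} becomes $k\,\sigma(p)=0$.

By Lemma~\ref{alg}(iii), the derivative of $Q$ along the fibre of $\R_k\to\R_{k-1}$ vanishes at the chosen jet. This statement is independent of the chart, and the jet was arbitrary. So $Q$ is equivalent to a symmetry of order at most $k-1$. By induction we may assume that $Q$ has order at most one.

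\emph{Step 3: $Q$ is a point symmetry.} Apply $Z_{a,u}$ to \eqref{detB} and evaluate at the centre of an adapted chart. By \eqref{Ztau},
\begin{align*}
Z_{a,u}Z_{p,v}Z_{q,w}Q={}&\ip ap\big[g(u,\sigma(q)w)\,v-g(u,w)\,\sigma(q)v\big]\\
&+\ip aq\big[g(u,\sigma(p)v)\,w-g(u,v)\,\sigma(p)w\big].
\end{align*}
Take $u=w$ with $g(w,w)\neq0$, and let $i\neq j$. The choices $(a,p,q)=(dx^i,dx^i,dx^j)$ and $(a,p,q)=(dx^j,dx^i,dx^i)$ give the same left side. For the second choice the right side is zero. The first choice therefore yields
\[
g(w,w)\,\sigma(dx^j)v=g\big(w,\sigma(dx^j)w\big)\,v\qquad\text{for all }v .
\]
Thus each $\sigma(dx^j)$ is a multiple of the identity at the centre. Moreover, \eqref{detB} shows that the second derivatives of $Q$ with respect to the $f^\alpha_i$ vanish there.

In other words, as a function of the tangent plane at a fixed point of $M$, $Q$ agrees to second order at the centre with the characteristic of a single tangent vector of $M$. This statement is again independent of the chart, and it holds at every plane. In any fixed chart, then, $Q$ is affine in the $f^\alpha_i$ with scalar matrices as coefficients. Hence $Q=Q_\X$ for a unique vector field $\X$ on $M$.

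\emph{Step 4: $\X$ is conformal.} The second prolongation of $\X$ is tangent to $\R_2$, so its local flow preserves $\R_2$. The difference of two second jets with the same tangent plane $P\subset T_yM$ is a tensor in $S^2P^*\otimes(T_yM/P)$. The differences that occur within $\R_2$ are the trace-free tensors, and these determine $g|_P$ up to a factor. The flow therefore maps $P$ conformally onto its image, and
\[
(\Lie_\X g)|_P=2\psi(P)\,g|_P
\]
for an open set of planes $P$.

If we vary the $f^\alpha_i$ for a single value of $i$, then $n-1$ of the vectors $\e_j$ stay fixed. Their span contains a non-null vector, because $n-1>n/2$. So $\psi(P)$ does not change, and $\psi$ depends only on $y$. The quadratic form $\Lie_\X g-2\psi g$ now vanishes on an open subset of $T_yM$, and hence is zero.
\end{proof}

\begin{theorem}\label{th2}
Let $3\leq n<\dim M$, and let $L$ be the Lagrangian \eqref{lagr}.
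\begin{itemize}
\item[(a)] Up to equivalence, the generalized symmetries of $E=0$ are exactly the $Q_\X$ with
\begin{equation}\label{hv}
\Lie_\X g=2\psi g,\qquad \Lie_\X\Omega=n\psi\,\Omega,\qquad\psi\ \text{constant}.
\end{equation}
\item[(b)] Up to equivalence, the NSs of all orders are exactly the $Q_\K$ with $\Lie_\K g=0$ and $\Lie_\K\Omega=0$.
\item[(c)] For $\K$ as in (b), choose an $(n-1)$-form $\beta$ with $d\beta=\iota_\K\Omega$, and write its restriction to the graph as $\beta^i\,\iota_{\partial_i}d^nx$. Then
\begin{equation}\label{TK}
\K\longmapsto T^i_\K=\sqrt{|\gamma|}\,\gamma^{ij}g(\K,\e_j)-\beta^i
\end{equation}
is a linear isomorphism onto the space of all local conservation laws.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{th1} it suffices to consider a CKV $\X$. Moving a submanifold by the flow of $\X$ changes the action in the same way as pulling back $g$ and $B$. Therefore
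\begin{equation}\label{Ldot}
\X^{[1]}L+LD_i\xi^i=n\psi\sqrt{|\gamma|}+(\Lie_\X B)(\e_1,\dots,\e_n).
\end{equation}
The left side differs from $Q_\X^\alpha E_\alpha$ by a total divergence. The Euler--Lagrange expression of the weighted area $\psi\sqrt{|\gamma|}$ is $\sqrt{|\gamma|}\,[d\psi(\partial_\alpha^\perp)-\psi\,g(\mathcal H,\partial_\alpha)]$. With $\Theta=\Lie_\X\Omega-n\psi\Omega$, it follows that
\begin{equation}\label{var}
\frac{\delta}{\delta f^\alpha}(Q_\X^\rho E_\rho)=n\psi E_\alpha+n\sqrt{|\gamma|}\,d\psi(\partial_\alpha^\perp)+\Theta(\partial_\alpha,\e_1,\dots,\e_n).
\end{equation}
By \eqref{prod}, $Q_\X$ is a symmetry if and only if this expression is $\approx0$. The last two terms depend only on the first jet, so the condition is the identity
\begin{equation}\label{res}
n\sqrt{|\gamma|}\,d\psi(\partial_\alpha^\perp)+\Theta(\partial_\alpha,\e_1,\dots,\e_n)=0 .
\end{equation}
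Clearly \eqref{hv} implies \eqref{res}.

Conversely, work at the base point of an adapted chart and fix $i$ and $\alpha$. Put $f^\alpha_i=s$, with all other first derivatives zero, and let $\nu=g(\partial_i,\partial_i)\,g(\partial_\alpha,\partial_\alpha)=\pm1$. Then
\[
|\gamma|=1+\nu s^2,\qquad\partial_\alpha^\perp=\frac{\partial_\alpha-\nu s\,\partial_i}{1+\nu s^2}.
\]
The $\Theta$ term in \eqref{res} is independent of $s$, by antisymmetry. Hence $(\partial_\alpha\psi-\nu s\,\partial_i\psi)/\sqrt{1+\nu s^2}$ is constant for small $s$. Its Taylor coefficients of degrees one and two give $\partial_i\psi=\partial_\alpha\psi=0$. So $\psi$ is constant. Now \eqref{res} says that $\Theta$ vanishes on an open set of $(n+1)$-tuples of vectors, whence $\Theta=0$.

(b) If $\K$ preserves $g$ and $\Omega$, then $\Lie_\K B$ is closed. So \eqref{Ldot} is locally a total divergence, and $Q_\K$ is an NS.

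Conversely, let $Q$ be an NS. By (a) and (F1), $Q=Q_\X+\mathcal B(E)$, where $\X$ satisfies \eqref{hv} and $\mathcal B$ is a matrix operator in total derivatives. We must show that $\psi=0$, whatever $\mathcal B$ is. Equation \eqref{var} and integration by parts give
\[
0=\frac{\delta}{\delta f}(Q^\alpha E_\alpha)=n\psi E+\ell_E\big((\mathcal B+\mathcal B^*)E\big)+\cdots .
\]
The omitted terms come from varying the coefficients of $\mathcal B$, and each contains two factors of the form $D_JE_\alpha$. By (F2),
\[
\ell_E\circ(\mathcal B+\mathcal B^*)\approx-n\psi\,\mathrm{Id}.
\]
The principal symbol of $\ell_E$ is $\ip pp$ times an invertible matrix. If $\mathcal B+\mathcal B^*$ were nonzero on $\R_\infty$, the left side would have order at least two. Hence it is zero, and $\psi=0$.

(c) The form $\iota_\K\Omega$ is closed, so $\beta$ exists locally. Changing $\beta$ by a closed form changes $T_\K$ by a trivial vector. The divergence of the tangential part of a KV is $g(\K,\mathcal H)$, and $D_i\beta^i=\Omega(\K,\e_1,\dots,\e_n)$. Since $\K=\xi^i\e_i+Q^\alpha_\K\partial_\alpha$, Eq.~\eqref{EL} gives $D_iT^i_\K=-Q^\alpha_\K E_\alpha$. The claim follows from (b) and the correspondence \eqref{char}.
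\end{proof}

Now let $\dim M=n+1$ and $\Omega=\lambda\,\mathrm{vol}_g$, with $\lambda$ constant. Every HV satisfies $\Lie_\X\Omega=(n+1)\psi\Omega$, so the second condition in \eqref{hv} reduces to $\lambda\psi=0$. This proves the following extension of the theorem of \cite{tpq}.

\begin{corollary}\label{cor1}
For the minimal surface Lagrangian under constant volume in any pseudo-Riemannian manifold of dimension at least four, the NSs of all orders and the local conservation laws correspond bijectively to the KVs. The generalized symmetries are the KVs if $\lambda\neq0$, and the HVs if $\lambda=0$.
\end{corollary}

\subsection{Classes I, II and III}

By Section~\ref{GT}, every HV of these metrics is a KV. Corollary~\ref{cor1} therefore gives the following result.

\begin{corollary}\label{cor2}
Consider the Lagrangian \eqref{lagrG} in class I, II or III, with any $\lambda$ and either sign of $\epsilon$ and of $W$. If $m^2\neq4\omega^2$, every generalized symmetry is equivalent to a constant linear combination of $\K_1,\dots,\K_5$, and the space of local conservation laws has dimension five. If $m^2=4\omega^2$, the same holds with $\K_1,\dots,\K_7$ and dimension seven.
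\end{corollary}

To write the conserved vectors explicitly, let $\varsigma=\operatorname{sgn}W$. The momenta $P^i=\partial L/\partial f_i$ are the components of
\begin{equation}\label{mom}
\mathbf P=\frac{\epsilon\varsigma D}{\sqrt{|W|}}\Big[f_t\,\partial_t-f_r\,\partial_r-\frac{f_\phi-Hf_t}{D^2}\,(\partial_\phi-H\partial_t)\Big],
\end{equation}
and the minimal surface equation is $D_iP^i=\lambda D$. A point NS with gauge vector $A^i$ has the current $T^i=\xi^iL+Q_\X P^i-A^i$. This satisfies \eqref{char}, so it represents the same conservation law as \eqref{TK}.

The KVs $\K_a$ with $a=1,3,4,5,6,7$ preserve both $z$ and $h$, and hence $B$. By \eqref{Ldot} their gauge vectors can be taken to be zero. For $\K_2$ the right side of \eqref{Ldot} is $\lambda D$, and we take $\mathbf A=\lambda tD\,\partial_t$. A basis of all local conservation laws is therefore
\begin{equation}\label{cur}
\mathbf T_2=\mathbf P-\lambda tD\,\partial_t,\qquad \mathbf T_a=L\,\K_a-\K_a(f)\,\mathbf P,
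\end{equation}
where $a=1,3,4,5$, and also $a=6,7$ in the special class I.

For $a\neq2$, the gauge vectors listed in \cite{camci} are $\lambda Df\,\K_a$. Their total divergence is $\lambda D\,\K_a(f)$, so for $\lambda\neq0$ they must be omitted to obtain conserved currents. This does not affect the number of point symmetries found there.

The currents also give exact solutions. For $f=c_1t+c_2\phi+U(r)$, conservation of $\mathbf T_2$ reads $(P^r)'=\lambda D$. Put
\[
\kappa=\frac1D\Big(c_3+\lambda\int_0^rD\,dr\Big),\qquad G=1+\epsilon c_1^2-\epsilon\,\frac{(c_2-c_1H)^2}{D^2}.
\]
Then $P^r=D\kappa$ and $W=G-\epsilon U'^2$. On any interval where the radicand below is positive, these relations are solved by
\begin{equation}\label{quad}
U'=-\epsilon\varsigma\kappa\,\sqrt{\frac{\varsigma G}{1+\epsilon\varsigma\kappa^2}}\,.
\end{equation}
For example, take $\epsilon=\varsigma=1$, $c_1=c_2=c_3=0$ and $\lambda\neq0$. In class II we obtain the radial solution $f=-\lambda^{-1}\sqrt{4+\lambda^2r^2}$, which is not found in \cite{camci}. In class III we have $\kappa=(\lambda/\mu)\tan(\mu r/2)$. The profile $f=(2/\mu)\cos(\mu r/2)$ of \cite{camci} is recovered for $\lambda=\mu$, rather than for $\lambda^2=\mu^2/4$.

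\subsection{Class IV}

Here $H=0$, and the HVs are spanned by the six KVs \eqref{kv5} and \eqref{kv6}. Corollary~\ref{cor1} applies as before.

\begin{corollary}\label{cor3}
In class IV, with any $\lambda$ and either sign of $\epsilon$ and of $W$, every generalized symmetry is equivalent to a constant linear combination of $\K_1,\dots,\K_5,\K_8$. The space of local conservation laws has dimension six.
\end{corollary}

Five conserved vectors are given by \eqref{cur}. The characteristic of $\K_8$ is $-\epsilon t-ff_t$, and the right side of \eqref{Ldot} is $\lambda D(ff_t-\epsilon t)$. We may take $\mathbf A=\frac12\lambda D(f^2-\epsilon t^2)\,\partial_t$, so the sixth conserved vector is
\begin{equation}
\mathbf T_8=\Big[fL-\tfrac12\lambda D(f^2-\epsilon t^2)\Big]\partial_t-(\epsilon t+ff_t)\,\mathbf P .
\end{equation}
For the Lorentzian metric, $\K_8$ is a boost. For $\epsilon=+1$ it is the rotation $f\partial_t-t\partial_f$, which explains why that field appears in \cite{camci} in place of the boost. The quadrature \eqref{quad} holds in this class as well.

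\section{Conclusions}\label{CON}

We have classified the symmetries and local conservation laws of the minimal surface Lagrangian to all orders. In the homogeneous G\"odel-type spacetimes the generalized symmetries, the Noether symmetries and the conservation laws are each parametrized by the Killing algebra. Their number is seven in the special class I, six in class IV, and five otherwise.

The proof uses neither homogeneity nor field equations for the background. For any Lagrangian \eqref{lagr} with $n\geq3$ on a manifold of dimension $N$, there are at most $N(N+1)/2$ independent local conservation laws, and there are none if the metric has no local KV. Killing tensors, which can give additional first integrals of geodesic motion, give no additional local currents here. For a relativistic membrane in Minkowski space, the Poincar\'e currents discussed in \cite{hoppe} are the only local ones. None of these equations has an infinite hierarchy of local symmetries or conservation laws.

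The hypothesis $n\geq3$ is sharp. For $n=2$ the null cone splits into two lines and Lemma~\ref{alg}(ii) fails. The function $f_y\arctan f_x$ is then a symmetry of the Euclidean minimal surface equation which is not a point symmetry \cite{km}, and higher-order conservation laws exist \cite{fw}. Our results do not cover nonlocal conservation laws or submanifolds with degenerate induced metric. They also leave open which two-dimensional reductions of the G\"odel-type equations have higher symmetries of their own.

\begin{thebibliography}{99}

\bibitem{godel} K. G\"odel, ``An example of a new type of cosmological solutions of Einstein's field equations of gravitation,'' Rev. Mod. Phys. \textbf{21} (1949) 447.

\bibitem{rayc} A. K. Raychaudhuri and S. N. Guha Thakurta, ``Homogeneous space-times of the G\"odel type,'' Phys. Rev. D \textbf{22} (1980) 802.

\bibitem{rebo1} M. J. Rebou\c{c}as and J. Tiomno, ``Homogeneity of Riemannian space-times of G\"odel type,'' Phys. Rev. D \textbf{28} (1983) 1251.

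\bibitem{teix} A. F. F. Teixeira, M. J. Rebou\c{c}as and J. E. \AA man, ``Isometries of homogeneous G\"odel-type spacetimes,'' Phys. Rev. D \textbf{32} (1985) 3309.

\bibitem{rebo3} M. J. Rebou\c{c}as and J. E. \AA man, ``Computer-aided study of a class of Riemannian space-times,'' J. Math. Phys. \textbf{28} (1987) 888.

\bibitem{kks} N. Korevaar, R. Kusner and B. Solomon, ``The structure of complete embedded surfaces with constant mean curvature,'' J. Differential Geom. \textbf{30} (1989) 465.

\bibitem{es} N. Edelen and B. Solomon, ``Constant mean curvature, flux conservation, and symmetry,'' arXiv:1302.3149.

\bibitem{pons} J. M. Pons, ``Noether symmetries for fields and branes in backgrounds with Killing vectors,'' arXiv:1708.09620.

\bibitem{bgk} L. Borsten, M. Galdeano and H. Kim, ``Brane symmetries revisited: symmetries of tensile and tensionless branes in possibly degenerate metrics and their manifestations,'' arXiv:2512.20590.

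\bibitem{aq} A. Aslam and A. Qadir, ``Noether symmetries of the area-minimizing Lagrangian,'' J. Appl. Math. \textbf{2012} (2012) 532690.

\bibitem{tpq} M. Tsamparlis, A. Paliathanasis and A. Qadir, ``Noether symmetries and isometries of the minimal surface Lagrangian under constant volume in a Riemannian space,'' Int. J. Geom. Methods Mod. Phys. \textbf{12} (2015) 1550003; arXiv:1407.4601.

\bibitem{mhs} A. Mohammadpouri, M. S. Hashemi and S. Samaei, ``Noether symmetries and isometries of the area-minimizing Lagrangian on vacuum classes of pp-waves,'' Eur. Phys. J. Plus \textbf{138} (2023) 112.

\bibitem{camci} U. Camci, ``Noether symmetries of the minimal surface Lagrangian for G\"odel-type spacetimes,'' arXiv preprint (December 2023).

\bibitem{bgg} R. Bryant, P. Griffiths and D. Grossman, \emph{Exterior Differential Systems and Euler--Lagrange Partial Differential Equations}, University of Chicago Press (2003); arXiv:math/0207039.

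\bibitem{km} A. V. Kiselev and G. Manno, ``On the symmetry structure of the minimal surface equation,'' arXiv:math/0410557.

\bibitem{ps} U. Pinkall and I. Sterling, ``On the classification of constant mean curvature tori,'' Ann. of Math. \textbf{130} (1989) 407.

\bibitem{fw} D. Fox and J. S. Wang, ``Conservation laws for surfaces of constant mean curvature in 3-dimensional space forms,'' arXiv:1309.6606.

\bibitem{hoppe} J. Hoppe, ``Non-linear realization of Poincar\'e invariance in the graph-representation of extremal hypersurfaces,'' arXiv:0806.0656.

\bibitem{at} I. M. Anderson and C. G. Torre, ``Classification of local generalized symmetries for the vacuum Einstein equations,'' Commun. Math. Phys. \textbf{176} (1996) 479; arXiv:gr-qc/9404030.

\bibitem{olver} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer (1993).

\bibitem{igonin} S. Igonin, ``Conservation laws for multidimensional systems and related linear algebra problems,'' arXiv:nlin/0203051.

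\bibitem{eastwood} M. Eastwood, ``Higher symmetries of the Laplacian,'' Ann. of Math. \textbf{161} (2005) 1645.

\bibitem{melfo} A. Melfo, L. A. N\'u\~nez, U. Percoco and V. M. Villalba, ``Collineations of G\"odel-type space-times,'' J. Math. Phys. \textbf{33} (1992) 2258.

\bibitem{bocharov} A. V. Bocharov \emph{et al.}, \emph{Symmetries and Conservation Laws for Differential Equations of Mathematical Physics}, eds. I. S. Krasil'shchik and A. M. Vinogradov, American Mathematical Society (1999).

\bibitem{alonso} L. Mart\'{\i}nez Alonso, ``On the Noether map,'' Lett. Math. Phys. \textbf{3} (1979) 419.

\end{thebibliography}
\end{document}
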